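\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Ge{\operatorname{Ge}}
\newcommand\Be{\operatorname{Be}}
\newcommand\Po{\operatorname{Po}}
\newcommand\dk{d_{\mathrm K}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\cF{\mathcal F}
\newcommand\gs{\sigma}
\newcommand\ga{\alpha}
\newcommand\dd{\,\mathrm d}

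\title[The number of hired candidates]{The number of hired candidates for arbitrary rank-based strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of hired candidates in the hiring problem for an arbitrary rank-based strategy, with no regularity assumption. We give an explicit continuous approximation whose Kolmogorov error is, up to a constant factor, the smallest possible, and which also holds in total variation. We then determine exactly which strategies have a limit law. There are three types of limit, and in each case all moments converge. We also find the exact rates of convergence in the two main limit theorems of Janson.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{hiring problem}, candidates with i.i.d.\ values from a continuous distribution are interviewed in turn, and each is hired or rejected on the spot. We study the number $M_n$ hired among the first $n$. The problem goes back to Preater \cite{Preater} and was named by Broder et al.\ \cite{Broder}.

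We consider the \emph{rank-based strategies} of Krieger, Pollak and Samuel-Cahn \cite{KPS}. Such a strategy is a sequence of integers with
\begin{equation}\label{rr}
r(0)=1,\qquad r(m+1)-r(m)\in\{0,1\}.
\end{equation}
When $m$ candidates have been hired, the next one is hired if and only if her value is among the $r(m)$ best seen so far, her own included. The standard examples are `hiring above the median', $r(m)=\floor{m/2}+1$; the `$\ga$-percentile rule', $r(m)=\lceil\ga m\rceil$ for $m\ge1$; and `hiring above the $r$-th best', $r(m)=\min\{r,m+1\}$. See \cite{KPS,Broder,AM,GW,HP,HMP}; in particular, \cite{HP,HMP} find the exact distribution of $M_n$ for the first and the last of these. We always exclude the strategy $r(m)\equiv m+1$, which hires everybody.

The general theory is due to Janson \cite{J}. (We have worked from the preprint, and numbered references are to it.) He calls $r(m)$ \emph{large} if $\sum_m r(m)^{-2}<\infty$ and \emph{small} otherwise, and finds in both cases the limit law of the time needed to hire $m$ candidates. His two main theorems on $M_n$ assume more.
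\begin{itemize}
\item If $r(m)=\ga m+O(1)$ with $0<\ga\le1$, then $M_n/n^\ga$ converges a.s., with all moments, to a variable $W$ \cite[Theorem 1.2]{J}.
\item If $r(m)$ is small and regularly varying, then $M_n$ is asymptotically normal \cite[Theorem 1.3]{J}. This can fail for irregular $r(m)$ \cite[Example 8.9]{J}.
\end{itemize}
Neither theorem has a rate of convergence. Our aim is to remove the assumptions and to find the optimal error terms.

Let $H_n:=\sum_{j=1}^n1/j$ and $h(m):=\sum_{k=0}^{m-1}1/r(k)$. Extend $h$ to $[0,\infty)$ by linear interpolation, and put $h(x):=x$ for $x<0$. The inverse $g:=h^{-1}$ is convex and increasing. Let
\[
\mu_n:=g(H_n),\qquad \nu=\nu_n:=\floor{\mu_n}.
\]
Let $J_m:=\{1\le k\le m:r(k)=r(k-1)\}$ be the set of \emph{repeats} up to $m$. As in \cite{J}, take i.i.d.\ standard exponential variables $E_k$ and define
\begin{equation}\label{Z}
Z_m:=\sum_{k\in J_m}\frac{E_k-1}{r(k)},\qquad
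\gs_m^2:=\Var Z_m=\sum_{k\in J_m}\frac1{r(k)^2}.
\end{equation}
Put $\beta(m):=r(m)\gs_m$. The sequence $r(m)$ is large exactly when $\gs_\infty<\infty$, and then $Z_m$ converges to a limit $Z$. Finally, let
\begin{equation}\label{Mstar}
M_n^*:=g(H_n-Z_{\nu}),\qquad A_n:=\max_m\P(M_n=m).
\end{equation}

No continuous distribution is within Kolmogorov distance less than $A_n/2$ of $M_n$. Our main result says that $M_n^*$ attains this bound up to a constant factor, whatever the strategy.

\begin{theorem}\label{T1}
For every strategy there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{t1}
\tfrac12A_n\le \dk(M_n,M_n^*)\le CA_n .
\end{equation}
Moreover, $A_n\to0$ and $\dtv(M_n,\floor{M_n^*})\to0$.
\end{theorem}

Theorem \ref{TTV} gives an explicit bound for the last two quantities. Next we determine all limit laws. The relevant condition is
\begin{equation}\label{slow}
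r\bigl(\floor{m+\beta(m)}\bigr)/r(m)\to1\qquad\text{as }m\to\infty.
\end{equation}

\begin{theorem}\label{T2}
There exist $a_n$ and $b_n>0$ such that $(M_n-a_n)/b_n$ has a non-degenerate limit in distribution if and only if one of the following mutually exclusive cases holds.
\begin{enumerate}
\item $r(m)/m\to\ga\in(0,1]$. Then $M_n/\mu_n\asto e^{-\ga Z}$.
\item $r(m)$ is large and \eqref{slow} holds. Then $(M_n-\mu_n)/r(\nu_n)\asto-Z$.
\item $r(m)$ is small and \eqref{slow} holds. Then $(M_n-\mu_n)/\beta(\nu_n)\dto N(0,1)$, and this limit is mixing.
\end{enumerate}
In each case all moments converge. Furthermore, if the stated limit is written as $(M_n-a_n)/b_n\to\Lambda$, then $\dtv(M_n,\floor{a_n+b_n\Lambda})\to0$.
\end{theorem}

In the a.s.\ statements, $Z$ is realized on the space of the candidates by Lemma \ref{Las}. The a.s.\ limits can also be extracted from \cite[Theorem 4.7]{J}, and a condition of the form \eqref{slow} is noted as sufficient for normality in \cite[Remark 7.7]{J}. What is new is the necessity of the conditions, the completeness of the list, and the general convergence of moments and in total variation. The last of these confirms a conjecture in \cite{KPS}; see Example \ref{EKPS}.

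Theorem \ref{T1} also gives the exact rates in Janson's two theorems. For small $r(m)$, normality always holds on the scale $h$.

\begin{theorem}\label{T3}
\leavevmode
\begin{enumerate}
\item If $r(m)=\ga m+O(1)$ with $0<\ga<1$, then
\[
\dk\bigl(M_n/n^\ga,W\bigr)\asymp n^{-\ga}
\qquad\text{and}\qquad
\frac{M_n-Wn^\ga}{\sqrt{M_n}}\dto N(0,1).
\]
\item For every small sequence $r(m)$,
\[
\dk\Bigl(\frac{h(M_n)-H_n}{\gs_{\nu}},N(0,1)\Bigr)\asymp
L_n:=\frac1{\gs_\nu^{3}}\sum_{k\in J_\nu}\frac1{r(k)^3}\le\frac1{\gs_\nu}\to0.
\]
\end{enumerate}
\end{theorem}

Optimal Kolmogorov rates of a similar kind are known for some urn models \cite{PRR}, by a different method. Our proofs rest on an exact representation in Section \ref{Sexact}: each probability $\P(M_n=m)$ is a point probability of a sum of independent log-concave variables. This also determines $\P(M_n=m)$ within an absolute factor over its whole range (Theorem \ref{Tsaddle}). Theorem \ref{T1} is proved in Sections \ref{Slocal}--\ref{Slower}, Theorem \ref{T2} in Section \ref{Slimit}, and Theorem \ref{T3} in Section \ref{Srates}. Section \ref{Sex} gives examples.

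\section{Notation and preliminaries}

$\Be(p)$ and $\Po(p)$ are the Bernoulli and Poisson distributions, and $\Ge(p)$ is the geometric distribution on $\{1,2,\dots\}$ with mean $1/p$. We write $\dk$ and $\dtv$ for the Kolmogorov and total variation distances, and $x\wedge y:=\min\{x,y\}$.

The positive constants $C,c$ may change from line to line. They may depend on the strategy and on fixed parameters, but not on $m$ or $n$. We write $x\asymp y$ for $cy\le x\le Cy$. In asymptotic estimates $n$ is assumed to be large.

Let $r_*$ be the first repeat. Then $r(k)=k+1$ for $k<r_*$, and $r(r_*)=r_*$. Hence $r_*\le M_n\le n$ and $r_*\le\nu_n\le n$ for $n\ge r_*$, and
\[
r_*\le r(m)\le m,\qquad \gs_m\ge1/r_*\qquad\text{for }m\ge r_*.
\]
At least one of $r(m)$ and $\gs_m$ tends to infinity, so $\beta(m)\to\infty$.

Let $\rho(t)$ be the right derivative of $g$; thus $\rho(t)=r(\floor{g(t)})$ for $t\ge0$. Let $y_m:=\sum_{k\in J_m}1/r(k)$. For $m\ge r_*$, let $f_m$ be the right-continuous density of $Z_m$, and let
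\[
\Psi_m(s):=\E e^{-sZ_m}=\prod_{k\in J_m}\frac{e^{s/r(k)}}{1+s/r(k)}.
\]

Log-concavity, of densities or of distributions on $\mathbb Z$, is preserved by convolution and by exponential tilting. If $X$ is integer valued and log-concave with variance $V$, then
\begin{align}
\max_d\P(X=d)&\le(V+\tfrac14)^{-1/2},\label{lc1}\\
\P(X=\E X)&\ge\bigl(2\pi e(V+\tfrac1{12})\bigr)^{-1/2}\quad\text{if }\E X\in\mathbb Z.\label{lc2}
\end{align}
The first bound is \cite[Theorem 1.1]{BMM}. For the second, Jensen's inequality shows that $-\log\P(X=\E X)$ is at most the entropy of $X$, which is at most $\frac12\log(2\pi e(V+\frac1{12}))$ \cite[Proposition 3.1]{BMM}. Similarly, for a log-concave density $f$ (see \cite[(2.8), (6.1)]{BMM}),
\begin{equation}\label{lc3}
(2\pi eV)^{-1/2}\le f(\E X)\le\sup f\le V^{-1/2}.
\end{equation}
Every mode of a unimodal density lies within $\sqrt{3V}$ of the mean \cite{JR}. By adding a uniform variable, the same holds on $\mathbb Z$ with $V+\frac1{12}$ in place of $V$.

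\section{An exact representation}\label{Sexact}

Let $\cF_n$ be generated by the relative ranks of the first $n$ candidates. The rank of the next candidate is uniform and independent of $\cF_n$, so
\begin{equation}\label{chain}
\P(M_{n+1}=M_n+1\mid\cF_n)=r(M_n)/(n+1).
\end{equation}
Define the polynomials
\[
p_n(s):=\prod_{j=1}^n\Bigl(1+\frac sj\Bigr),\qquad
q_m(s):=\prod_{k=0}^{m-1}\Bigl(1+\frac s{r(k)}\Bigr).
\]

\begin{lemma}\label{Lmart}
The process $h(M_n)-H_n$ is a martingale, and so is $q_{M_n}(s)/p_n(s)$ when $s$ is not a negative integer. Hence $\E q_{M_n}(s)=p_n(s)$ for all $s$.
\end{lemma}

\begin{proof}
By \eqref{chain}, in one step the conditional mean of $h(M_n)$ increases by $1/(n+1)$, and that of $q_{M_n}(s)$ is multiplied by $1+s/(n+1)$.
\end{proof}

Thus the probabilities $\P(M_n=m)$ are connection coefficients between two polynomial bases, as for the generalized Stirling triangles studied by Gnedin \cite{Gnedin}.

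We write $R:=r(m)$ throughout. The list $r(0),\dots,r(m)$ consists of $1,\dots,R$ together with the $r(k)$, $k\in J_m$. In particular, $h(m+1)=H_R+y_m$. Put
\begin{equation}\label{xm}
x_m:=H_n-h(m+1)=H_n-H_R-y_m .
\end{equation}
In the rest of this section, $m\ge r_*$ and $R\le n$. Then
\[
F(s):=\frac{p_n(s)}{q_{m+1}(s)}
=\prod_{j=R+1}^n\Bigl(1+\frac sj\Bigr)\prod_{k\in J_m}\Bigl(1+\frac s{r(k)}\Bigr)^{-1}.
\]
Take independent $G_k\in\Ge(r(k)/R)$ and $B_j\in\Be(R/j)$, and let
\begin{equation}\label{D}
D:=\sum_{k\in J_m}G_k-\sum_{j=R+1}^nB_j .
\end{equation}
This variable is log-concave, with mean $-Rx_m$.

\begin{theorem}\label{TD}
For any contour going once around the poles of $F$,
\begin{equation}\label{td}
\P(M_n=m)=\frac1{2\pi iR}\oint F(s)\dd s=\P(D=1).
\end{equation}
Moreover, $\P(M_n\le m)=\P(D\ge1)$.
\end{theorem}

\begin{proof}
On a large circle,
\[
\frac1{2\pi i}\oint\frac{q_l(s)}{q_{m+1}(s)}\dd s=R\,\mathbf 1\{l=m\},\qquad
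\frac1{2\pi i}\oint\frac{q_l(s)}{q_{m+1}(s)}\frac{\dd s}s=\mathbf 1\{l>m\},
\]
because $q_l/q_{m+1}$ is a polynomial with constant term $1$ if $l>m$, equals $(1+s/R)^{-1}$ if $l=m$, and is $O(|s|^{-2})$ if $l<m$. Put $l=M_n$ and take expectations; by Lemma \ref{Lmart}, the quotient becomes $F(s)$.

Now substitute $s=R(z-1)$. Then $1+s/j=\E z^{B_j}$ and $(1+s/r(k))^{-1}=\E z^{-G_k}$, so $F(s)=\E z^{-D}$. The two integrals become
\[
\frac R{2\pi i}\oint\E z^{-D}\dd z=R\,\P(D=1),\qquad
\frac1{2\pi i}\oint\frac{\E z^{-D}}{z-1}\dd z=\P(D\le0).\qedhere
\]
\end{proof}

Let $\tilde D$ be defined as $D$, with each $B_j$ replaced by a $\Po(R/j)$ variable. With $z=1+s/R$ as above,
\[
\tilde F(s):=\E z^{-\tilde D}=e^{sx_m}\Psi_m(s).
\]
In a Poisson process of rate $R$, point number $\sum_kG_k$ has the same distribution as $Z_m+y_m$. Hence
\begin{equation}\label{pois}
\P(\tilde D\ge1)=\P(Z_m>x_m),\qquad R\,\P(\tilde D=1)=f_m(x_m),
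\end{equation}
and the same extraction of coefficients gives
\begin{equation}\label{res}
f_m(x)=\frac1{2\pi i}\oint e^{sx}\Psi_m(s)\dd s,\qquad x\ge-y_m.
\end{equation}

For real $s>-r_*$ we have $z>0$, and we define the tilted law
\[
\P_s(D=d):=z^{-d}\P(D=d)/F(s).
\]
Under $\P_s$ the summands stay independent, with $G_k\in\Ge\bigl(\frac{r(k)+s}{R+s}\bigr)$ and $B_j\in\Be\bigl(\frac{R+s}{j+s}\bigr)$.

\begin{theorem}\label{Tsaddle}
Let $r_*<m<n$, and let $\psi:=\log(p_n/q_m)$, with common factors cancelled. Then $\psi$ has a unique minimum point $s$ in $(-r_*,\infty)$. With $V:=(r(m)+s)^2\psi''(s)$,
\[
\frac{e^{\psi(s)}}{\sqrt{2\pi e(V+1/12)}}\le\P(M_n=m)\le\frac{e^{\psi(s)}}{\sqrt{V+1/4}} .
\]
The two bounds differ by a factor less than $4.14$.
\end{theorem}

\begin{proof}
We have $e^{\psi(s)}=zF(s)=\E z^{1-D}$, so $\psi$ is a strictly convex function of $\log z$. It tends to $\infty$ as $s\to\infty$, since $n>m$. It also tends to $\infty$ as $s\downarrow-r_*$, since $R>r_*$ or $|J_m|\ge2$. At the minimum, $\E_sD=1$ and $\Var_sD=V$. Now $\P(M_n=m)=zF(s)\P_s(D=1)$, and \eqref{lc1}--\eqref{lc2} apply.
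\end{proof}

\section{A local estimate}\label{Slocal}

In this section and the next, $t:=H_n$ and $\gs:=\gs_\nu$. By \eqref{Mstar} and \eqref{xm},
\begin{equation}\label{cell}
\P(\floor{M_n^*}=m)=\int_{x_m}^{x_m+1/R}f_\nu(x)\dd x,\qquad
\P(\floor{M_n^*}\le m)=\P(Z_\nu>x_m).
\end{equation}
If $r(m)>n$, then $m>n$ and $x_m+1/R\le-y_m\le-y_\nu$, so neither $M_n$ nor $\floor{M_n^*}$ can reach $m$. We ignore such $m$ from now on.

Note that $x_m\ge0$ exactly when $m<\nu$, that $|x_\nu|\le1/r(\nu)$, and that $1/r(m)\le\gs$ for $m\ge r_*$. For $m\ge r_*$, define
\[
w_m:=1+\frac{|x_m|}\gs,\qquad \eta_m:=\frac{w_m}{\gs\, r(m\wedge\nu)}.
\]
Then
\begin{equation}\label{var}
|\gs_m^2-\gs^2|\le\frac{|x_m-x_\nu|}{r(m\wedge\nu)}\le\gs^2\eta_m,
\qquad \frac1R\le\gs\eta_m.
\end{equation}

Fix $0<\theta<\theta_1<r_*\gs_\infty$. Let $a:=-\theta_1/\gs$ if $m\le\nu$, and $a:=\theta_1/\gs$ if $m>\nu$. For large $n$ we have $|a|\le(1-c)r_*$, and thus
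\begin{equation}\label{tilt}
ax_m\le C-\theta_1w_m,\qquad 0\le\log\Psi_k(a)\le C\gs_k^2/\gs^2.
\end{equation}

\begin{lemma}\label{Ltail}
Let $X$ be $M_n$ or $\floor{M_n^*}$, and fix $K>0$. For large $n$,
\[
\P(X\le m)\le Ce^{-\theta_1w_m}\quad(r_*\le m\le\nu),\qquad
\P(X\ge m)\le Ce^{-Kw_m}\quad(m>\nu).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{TD} and Markov's inequality, $zF(s)$ bounds $\P(M_n\le m)$ for $-r_*<s\le0$, and bounds $\P(M_n\ge m)$ for $s\ge0$. Also $F(s)\le e^{sx_m}\Psi_m(s)$. The first estimate follows from \eqref{tilt}, with $s=a$. For the second, take $s=2K/\gs$. Then $z\le1+2K$, and by \eqref{var},
\[
\log\Psi_m(s)\le s^2\gs_m^2/2\le2K^2\bigl(1+w_m/\beta(\nu)\bigr)\le2K^2+Kw_m,
\]
while $sx_m=-2K(w_m-1)$. For $\floor{M_n^*}$, apply Markov's inequality to $e^{-sZ_\nu}$ with the same values of $s$.
\end{proof}

Call $m\ge r_*$ \emph{central} if $\eta_m\le c_0$, where $c_0$ is a small constant depending on the strategy.

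\begin{lemma}\label{Llocal}
If $m$ is central and $x_m\le x\le x_m+1/R$, then
\[
f_\nu(x)\le\frac C\gs e^{-\theta_1w_m},\qquad
\bigl|R\,\P(M_n=m)-f_\nu(x)\bigr|\le\frac C\gs\,\eta_m e^{-\theta_1w_m}.
\]
\end{lemma}

\begin{proof}
Let $l:=m\wedge\nu$. By \eqref{var} and \eqref{tilt}, we have $\gs^2/2\le\gs_m^2\le2\gs^2$ and
\begin{equation}\label{weight}
e^{ax_m}\Psi_k(a)\le Ce^{-\theta_1w_m},\qquad k\in\{m,\nu\}.
\end{equation}
If $r(m)$ is a large sequence, then $r(l)\ge1/(c_0\gs_\infty)$. We choose $c_0$ so that this exceeds $2r(k)$ for the first four repeats $k$, or for all repeats if there are fewer. These $k$ then lie in $J_l$.

Suppose first that the strategy has at least four repeats. We use the inequality
\begin{equation}\label{four}
\prod_i(1+cu^2\omega_i)^{-1/2}\le C(1+\gs^2u^2)^{-2},\qquad \omega_i\in[0,1].
\end{equation}
For a large sequence, it holds if four of the $\omega_i$ are bounded below, since $\gs$ is bounded. For a small sequence, it holds if $\sum\omega_i\ge\gs^2/2$, since $\gs\to\infty$ and the $\omega_i$ can be split into four groups, each with sum at least $\gs^2/10$.

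\smallskip
\emph{Step 1: $f_\nu(x)$ and $f_m(x_m)$.}
Let $s=a+iu$ with $u$ real. By \eqref{four} with $\omega_k=r(k)^{-2}$, $k\in J_l$,
\[
|\Psi_l(s)|\le C\Psi_l(a)(1+\gs^2u^2)^{-2}.
\]
For $k\in\{m,\nu\}$, the quotient $\Psi_k(s)/\Psi_l(s)$ is bounded in modulus by its value at $a$, which is $O(1)$. Its logarithm is $O(|s|^2(\gs_k^2-\gs_l^2))$. Hence, by \eqref{var},
\[
|\Psi_k(s)/\Psi_l(s)-1|\le C\gs^2|s|^2\eta_m,\qquad
|e^{s(x-x_m)}-1|\le C\gs|s|\eta_m.
\]
Insert these bounds and \eqref{weight} in $f_k(x)=\frac1{2\pi}\int e^{sx}\Psi_k(s)\dd u$. Since $\gs|a|=\theta_1$, we obtain the first claim, and also
\[
|f_\nu(x)-f_m(x_m)|\le C\gs^{-1}\eta_me^{-\theta_1w_m}.
\]

\emph{Step 2: $f_m(x_m)$ and $R\,\P(M_n=m)$.}
By \eqref{td} and \eqref{res}, the difference is $\frac1{2\pi i}\oint(F-\tilde F)\dd s$. We integrate over the circle $|s+R|=R+a$, noting that $R+a\asymp R$. On this circle, with $u:=|s-a|$ and any real $b$,
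\[
|s+b|^2=(a+b)^2+\frac{R-b}{R+a}\,u^2,\qquad
\operatorname{Re}s=a-\frac{u^2}{2(R+a)}.
\]
For $k\in J_m$ and $R<j\le n$, put
\[
\omega_k:=\frac{R-r(k)}{R\,r(k)^2},\qquad \omega_j':=\frac{j-R}{Rj^2}.
\]
Then $|1+s/r(k)|\ge(1+a/r(k))(1+cu^2\omega_k)^{1/2}$. Both $|1+s/j|$ and $|e^{s/j}|$ are at most $\exp(a/j-cu^2\omega_j')$, and this bound is at least a positive constant since $u\le4R$. Moreover, $|1+s/j-e^{s/j}|\le C|s|^2/j^2$. Exchanging the factors one at a time gives
\[
|F(s)-\tilde F(s)|\le C\frac{|s|^2}R\,e^{ax_m}\Psi_m(a)
\prod_k(1+cu^2\omega_k)^{-1/2}\prod_j(1+cu^2\omega'_j)^{-1/2}.
\]
By \eqref{xm} and \eqref{var}, for $c_0$ small,
\[
\sum_k\omega_k+\sum_j\omega_j'\ge\gs_m^2+\frac{x_m-1}R\ge\frac{\gs^2}2 .
\]
For a large sequence, $\omega_k\ge r(k)^{-2}/2$ for the first four repeats. So \eqref{four} applies in both cases. The arc length from $a$ to $s$ is comparable to $u$, and hence the integral is at most $CR^{-1}\gs^{-3}e^{-\theta_1w_m}$. This suffices, since $1/R\le\gs\eta_m$ and $\gs\ge1/r_*$.

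\smallskip
Finally, suppose that there are at most three repeats. Then $\gs=\gs_\infty$ and $f_m=f_\nu$. In \eqref{td} and \eqref{res}, use a fixed contour in the half-plane $\operatorname{Re}s\le-\theta_1/\gs$. Since $x_m\ge-y_\infty$, we have $|\tilde F(s)|\le Ce^{-\theta_1w_m}$ on this contour. Both $F(s)/\tilde F(s)$ and $e^{s(x-x_m)}$ are $1+O(1/R)$ there, and the two claims follow.
\end{proof}

\begin{theorem}\label{TTV}
Let $0<\theta<r_*\gs_\infty$, and define
\[
\varepsilon_n:=\max_{0\le m\le\nu}\frac{\exp\bigl(-\theta(h(\nu)-h(m))/\gs_\nu\bigr)}{\gs_\nu\,r(m)}.
\]
Then $\varepsilon_n\to0$, and $\dtv(M_n,\floor{M_n^*})+A_n\le C\varepsilon_n$.
\end{theorem}

\begin{proof}
The terms with $m\ge m_0$ are at most $1/\beta(m_0)$. Each term with fixed $m$ tends to $0$, because $\gs^2\le h(\nu)+1$. Hence $\varepsilon_n\to0$.

For $r_*\le m\le\nu$ we have $h(\nu)-h(m)\le\gs w_m$. Thus, for all $m\ge r_*$,
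\begin{equation}\label{eta}
\eta_me^{-\theta_1w_m}\le\varepsilon_nw_me^{-(\theta_1-\theta)w_m}.
\end{equation}
By \eqref{cell} and Lemma \ref{Llocal},
\[
\sum_{m\text{ central}}\bigl|\P(M_n=m)-\P(\floor{M_n^*}=m)\bigr|
\le C\varepsilon_n\sum_m\frac{w_me^{-(\theta_1-\theta)w_m}}{\gs r(m)}\le C\varepsilon_n,
\]
since the points $x_m/\gs$ have spacings $1/(\gs r(m))\le1$. Lemma \ref{Llocal} also gives $\P(M_n=m)\le C\varepsilon_n$ for central $m$.

If $m$ is not central, then $e^{-\theta_1w_m}\le c_0^{-1}\eta_me^{-\theta_1w_m}\le C\varepsilon_n$. Apply Lemma \ref{Ltail} to the largest non-central $m\le\nu$ and to the smallest non-central $m>\nu$. It shows that the non-central values have total probability $O(\varepsilon_n)$, for both variables.
\end{proof}

Let $\Delta_m:=\P(M_n\le m)-\P(\floor{M_n^*}\le m)$. By monotonicity,
\begin{equation}\label{dkD}
\dk(M_n,M_n^*)\le\sup_m|\Delta_m|+A_n,
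\end{equation}
which tends to $0$ by Theorem \ref{TTV}. Since $\dk$ is invariant under $h$, it follows that
\begin{equation}\label{xi}
\xi_n:=\frac{h(M_n)-H_n}{\gs_\nu}\dto\xi,
\end{equation}
where $\xi=-Z/\gs_\infty$ for large $r(m)$, and $\xi\in N(0,1)$ for small $r(m)$ by Lyapunov's theorem. In both cases $\xi$ has a log-concave density that is positive on $(-\infty,0]$.

Thus, for fixed $K\ge0$, the probability that $-K-1\le\xi_n\le-K$ is bounded below. This event allows at most $\gs\rho(t-K\gs)+1$ values of $M_n$. Therefore
\begin{equation}\label{Alow}
A_n\ge\frac{c}{\gs\rho(t-K\gs)},\qquad\text{and in particular}\qquad A_n\ge\frac c{\beta(\nu)}.
\end{equation}

\section{The lower tail}\label{Slower}

For irregular strategies, the largest atom of $M_n$ may lie far below $\mu_n$, and $\varepsilon_n$ may overestimate it. To prove \eqref{t1} we therefore need relative error bounds in the lower tail. The first lemma uses the usual termwise comparison of Bernoulli and Poisson variables, as in Le Cam \cite{LeCam}.

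\begin{lemma}\label{LP}
There is a constant $K_0$ with the following property. If $r_*<m<\nu$, then
\begin{equation}\label{lp1}
f_m(x_m)\le Cr(m)\P(M_n=m).
\end{equation}
If also $x_m\ge K_0\gs_m$, then
\begin{equation}\label{lp2}
\bigl|\P(M_n\le m)-\P(Z_m>x_m)\bigr|\le C\P(M_n=m).
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ and $V$ be as in Theorem \ref{Tsaddle}. Since $\E D\le0<1=\E_sD$, we have $s<0$ and $0<z<1$. Let $D'$ be obtained from $D$ by replacing some of the $B_j$ by $\Po(R/j)$ variables and deleting at most one of the others.

For $j>R$ we have $1+s/j\ge1/(r_*+1)$. Hence a replacement multiplies $\E z^{-D}$ by at most $\exp(C/j^2)$, and the deletion multiplies it by at most $r_*+1$. So $\E z^{-D'}\le CF(s)$.

Under tilting, a Poisson summand has variance $(R+s)/j\ge c\Var_sB_j$, and the deletion lowers the variance by at most $1/4$. So $\Var_sD'+\frac14\ge c(V+\frac1{12})$. By \eqref{lc1} and Theorem \ref{Tsaddle}, for all $d\ge1$,
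\begin{equation}\label{hyb}
\P(D'=d)=z^d\,\E z^{-D'}\,\P_s(D'=d)\le\frac{CzF(s)}{\sqrt{V+1/12}}\le C\P(M_n=m).
\end{equation}
The choice $D'=\tilde D$ gives \eqref{lp1}, by \eqref{pois}.

For \eqref{lp2}, pass from $D$ to $\tilde D$ one summand at a time. At step $j$, let $D'$ consist of the other summands. Put $P_d:=\P(D'=d)$, and let $\Pi\in\Po(R/j)$ be independent of $D'$. Since $\Pi$ and $B_j$ have the same mean, the discrete Taylor formula gives
\begin{equation}\label{lind}
\P(D'-\Pi\ge1)-\P(D'-B_j\ge1)=\sum_{d\ge1}\E(\Pi-d)_+\,(P_d-P_{d+1}),
\end{equation}
where $\sum_{d\ge1}\E(\Pi-d)_+=R^2/(2j^2)$.

We have $\E D'\le1-Rx_m$ and $\Var D'\le R^2\gs_m^2+Rx_m$, with $Rx_m\ge K_0R\gs_m\ge K_0$. If $K_0$ is large, all modes of $D'$ are therefore negative, so $P_{d+1}\le P_d$ for $d\ge1$. On the other hand, $D'$ has a summand $\Ge(r_*/R)$, so $P_{d+1}\ge(1-r_*/R)P_d$. By \eqref{hyb}, the expression \eqref{lind} thus lies between $0$ and $CRj^{-2}\P(M_n=m)$. Sum over $j>R$, and use Theorem \ref{TD} and \eqref{pois}.
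\end{proof}

\begin{lemma}\label{Lder}
If $k\ge r_*$ and $x\ge8\gs_k$, then $-f_k'(x)/f_k(x)\asymp1\wedge(x/\gs_k^2)$.
\end{lemma}

\begin{proof}
Let $\lambda(x):=-f_k'(x)/f_k(x)$. Since $Z_k$ has an exponential summand of rate $r_*$, we have $\lambda\le r_*$.

For $0\le b\le r_*/2$, the density proportional to $e^{bx}f_k(x)$ has mean in $[b\gs_k^2,2b\gs_k^2]$ and variance at most $4\gs_k^2$. Its modes therefore lie in $[b\gs_k^2-4\gs_k,\,2b\gs_k^2+4\gs_k]$. By log-concavity, $\lambda\ge b$ to the right of this interval and $\lambda\le b$ to the left.

The choice $b=(r_*/2)\wedge(x/(5\gs_k^2))$ gives the lower bound. If $2x/\gs_k^2\le r_*/2$, the choice $b=2x/\gs_k^2$ gives $\lambda(x)\le2x/\gs_k^2$. Otherwise $\lambda(x)\le r_*\le4x/\gs_k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{TTV} and \eqref{dkD}, it remains to show that $|\Delta_m|\le CA_n$. It is enough to treat $m>r_*$. Indeed, the case $m=r_*+1$ then shows that both distribution functions are $O(A_n)$ there, and hence also at smaller $m$. Let $K:=\max\{K_0,16\}$.

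\smallskip
\emph{Case 1: $x_m\le K\gs$.}
For $k>m$ we have $r(k\wedge\nu)\ge\rho(t-K\gs)$, and so $\eta_k\le CA_nw_k$ by \eqref{Alow}. Repeat the proof of Theorem \ref{TTV} for the indices $k>m$, with this bound in place of \eqref{eta}. It gives
\[
|\Delta_m|\le\sum_{k>m}\bigl|\P(M_n=k)-\P(\floor{M_n^*}=k)\bigr|\le CA_n.
\]

\emph{Case 2: $x:=x_m>K\gs$.}
Then $m<\nu$. By \eqref{lp2} and \eqref{cell}, it suffices to show that
\begin{equation}\label{goal}
|\P(Z_m\le x)-\P(Z_\nu\le x)|\le CA_n.
\end{equation}
Put $\lambda:=1\wedge(x/\gs^2)$. For $m<k\le\nu$ we have $0\le\gs^2-\gs_k^2\le x-x_\nu\le2x$, and so $1\wedge(x/\gs_k^2)\asymp\lambda$. By Lemma \ref{Lder},
\begin{equation}\label{logder}
-f_k'/f_k\asymp\lambda\quad\text{on }[x/2,x].
\end{equation}

Let $k\in(m,\nu]$ be a repeat, and let $b:=1/r(k)\le x/2$. Since $Z_k=Z_{k-1}+b(E_k-1)$, we have $\P(Z_{k-1}\le x)=\P(Z_k\le x-b)+bf_k(x-b)$. Hence, by \eqref{logder},
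\begin{align}
0\le\P(Z_{k-1}\le x)-\P(Z_k\le x)&=\int_{x-b}^x\bigl(f_k(x-b)-f_k(y)\bigr)\dd y\notag\\
&\le Cb^2\lambda f_k(x-b).\label{step}
\end{align}
Let $x':=\max\{x_k,x/2\}$. Then $x'\le x-b$, and $x-x'\ge(x-x_k)/4$. Since $\lambda b\le1$, \eqref{logder} gives
\[
f_k(x-b)\le Cf_k(x')e^{-c\lambda(x-x_k)}.
\]

We claim that $bf_k(x')\le CA_n$. If $k<\nu$, then $0\le x_k\le x'$, so log-concavity and \eqref{lc3} give $f_k(x_k)\ge f_k(0)\wedge f_k(x')\ge cf_k(x')$. The claim then follows from \eqref{lp1}. If $k=\nu$, it follows from \eqref{lc3} and \eqref{Alow}.

Summing \eqref{step} over the repeats, we find that the left side of \eqref{goal} is at most
\[
CA_n\sum_{k=m+1}^\nu\frac{\lambda}{r(k)}e^{-c\lambda(x-x_k)}
\le CA_n\int_0^\infty\lambda e^{-c\lambda u}\dd u\le CA_n,
\]
because $x-x_k=\sum_{i=m+1}^k1/r(i)$.
\end{proof}

\section{Limit laws}\label{Slimit}

\begin{lemma}\label{Las}
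If $r(m)$ is large, then $h(M_n)-H_n$ converges a.s., and the limit has the distribution of $-Z$. We denote this limit by $-Z$ from now on.
\end{lemma}

\begin{proof}
By \eqref{chain}, the conditional variance of the next increment of this martingale is at most $\E\bigl(r(M_n)^{-2}(M_{n+1}-M_n)\mid\cF_n\bigr)$. Its variance is therefore at most $\sum_kr(k)^{-2}$. The distribution of the limit is given by \eqref{xi}.
\end{proof}

The classification uses standard arguments from regular variation (see \cite[Chapters 1--3]{BGT}), after a change of time. For $t\ge t_0:=h(r_*)$, let $\gs(t):=\gs_{\floor{g(t)}}$. This function is non-decreasing, with $\gs(t)^2\le t+1$ and $|\gs(t)^2-\gs(t')^2|\le|t-t'|+1$. Hence $\gs(t+x\gs(t))\sim\gs(t)$ as $t\to\infty$, locally uniformly in $x$. So $\tau(t):=\int_{t_0}^t\dd u/\gs(u)$ increases to $\infty$, and
\begin{equation}\label{clock}
\tau(t+x\gs(t))-\tau(t)\to x .
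\end{equation}
Define a non-decreasing function $\ell$ by $\ell(\tau(t)):=\log\rho(t)$. For $\kappa\ge0$, consider the condition
\begin{equation}\label{Ck}
\rho(t+x\gs(t))/\rho(t)\to e^{\kappa x}\quad\text{as $t\to\infty$, for all real }x.
\end{equation}
By \eqref{clock} and monotonicity, it is equivalent to $\ell(u+x)-\ell(u)\to\kappa x$ as $u\to\infty$, for all $x$. The convergence is then locally uniform.

\begin{lemma}\label{Lreg}
Condition \eqref{Ck} holds with $\kappa=0$ if and only if \eqref{slow} holds. It holds with some $\kappa>0$ if and only if $r(m)/m\to\ga\in(0,1]$, and then $\kappa=\ga\gs_\infty$.
\end{lemma}

\begin{proof}
By convexity, $m+\beta(m)\le g(h(m)+\gs_m)$. So \eqref{Ck} with $\kappa=0$ implies \eqref{slow}. Conversely, \eqref{slow} gives $h(m+\beta(m))-h(m)\ge(1-o(1))\gs_m$, while $h(m+1)-h(m)=o(\gs_m)$. For $t\in[h(m),h(m+1))$ with $m$ large, it follows that
\[
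\rho(t+\gs(t)/2)\le r(\floor{m+\beta(m)})\sim\rho(t).
\]
Hence $\ell(u+1/3)-\ell(u)\to0$, which gives \eqref{Ck} with $\kappa=0$.

Suppose that \eqref{Ck} holds with $\kappa>0$, so that $\ell(u)\sim\kappa u$. Let $v(t):=\int_0^t\dd u/\rho(u)$. Then $v(\infty)=\sum_kr(k)^{-2}$, and $\gs(t)^2\le v(t)+1\le2v(t)$ for $t\ge t_0$. Thus
\[
\frac{\dd\sqrt v}{\dd\tau}=\frac{\gs}{2\rho\sqrt v}\le e^{-\ell(\tau)},
\]
which is integrable. Hence $r(m)$ is large, and $\rho(t+x)/\rho(t)\to e^{\ga x}$ with $\ga:=\kappa/\gs_\infty$. Karamata's theorem, in the variable $e^t$, gives $g(t)=\int_0^t\rho\sim\rho(t)/\ga$. This means $r(m)\sim\ga m$, and $\ga\le1$ by \eqref{rr}.

Conversely, $r(m)\sim\ga m$ means $(\log g)'\to\ga$. This gives \eqref{Ck} with $\kappa=\ga\gs_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lreg}, the three cases are mutually exclusive, and one of them holds if and only if \eqref{Ck} holds for some $\kappa\ge0$. For any $a_n$ and $b_n>0$, we have $(M_n-a_n)/b_n=\varphi_n(\xi_n)$, where
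\[
\varphi_n(x):=\frac{g(H_n+\gs_\nu x)-a_n}{b_n},\qquad
\varphi_n'(x)=\frac{\gs_\nu\,\rho(H_n+\gs_\nu x)}{b_n}.
\]
The functions $\varphi_n$ are convex and strictly increasing.

\smallskip
\emph{Necessity.}
Suppose that $\varphi_n(\xi_n)$ has a non-degenerate limit, with quantile function $Q$. Let $I$ be the interior of the support of $\xi$. By \eqref{xi},
\[
\varphi_n(x)\to\varphi(x):=Q(\P(\xi\le x))
\]
for all $x\in I$ outside a countable set. By convexity, $\varphi_n$ converges on all of $I$ to a convex, non-decreasing and non-constant function $\varphi$, and $\varphi_n'\to\varphi'$ wherever $\varphi$ is differentiable.

Choose an open subinterval of $I$ on which $\varphi'>0$. For points of differentiability $y<x$ in it,
\[
\rho(H_n+\gs_\nu x)/\rho(H_n+\gs_\nu y)\to\varphi'(x)/\varphi'(y).
\]
Now $\tau(H_{n+1})-\tau(H_n)\to0$, $\ell$ is monotone, and $\varphi'$ is continuous at $x$ and $y$. So \eqref{clock} shows that $\ell(u+x)-\ell(u+y)$ converges as $u\to\infty$ through all real values.

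Hence $\ell(u+d)-\ell(u)$ has a finite limit for a dense set of $d$ in some interval $(0,d_0)$. By telescoping, $\kappa:=\lim\ell(u)/u$ exists and each of these limits equals $\kappa d$. Finite sums of such $d$ are dense in $(0,\infty)$, and monotonicity gives \eqref{Ck}.

\smallskip
\emph{Sufficiency.}
Assume \eqref{Ck}, and take $a_n=\mu_n$ and $b_n=\beta(\nu)$. Then, locally uniformly,
\[
\varphi_n'(x)\to e^{\kappa x},\qquad \varphi_n(x)\to\varphi(x):=\int_0^xe^{\kappa y}\dd y.
\]
So $\varphi_n(\xi_n)\to\varphi(\xi)$ in distribution by \eqref{xi}, and a.s.\ for large $r(m)$ by Lemma \ref{Las}. This gives the three stated limits, since $\beta(\nu)\sim\kappa\mu_n$ in case (i) and $\beta(\nu)\sim\gs_\infty r(\nu)$ in case (ii).

\smallskip
\emph{Moments.}
For $x\le0$ we have $|\varphi_n(x)|\le|x|$. For $x\ge0$ we have $\tau(H_n+\gs_\nu x)-\tau(H_n)\le x$, so $\varphi_n'(x)\le e^{(\kappa+1)(x+1)}$ for large $n$. Lemma \ref{Ltail} gives $\P(\xi_n\le-x)\le Ce^{-\theta_1x}$ and $\P(\xi_n\ge x)\le Ce^{-Kx}$ for $x>0$ and any fixed $K$. Hence every moment of $\varphi_n(\xi_n)$ is bounded, and all moments converge.

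\smallskip
\emph{Total variation.}
Log-concave densities that converge weakly to a density converge in $L^1$ \cite[Proposition 2]{CS}. So $-Z_\nu/\gs_\nu\to\xi$ in total variation. Also $\varphi_n(\xi)\to\varphi(\xi)$ in total variation, by a change of variables and Scheff\'e's lemma. Thus $(M_n^*-\mu_n)/\beta(\nu)\to\varphi(\xi)$ in total variation. Since $\varphi(\xi)$ has a density, this persists under the convergent affine changes leading to (i) and (ii). Now apply Theorem \ref{TTV}.

\smallskip
\emph{Mixing.}
Start two copies of the chain at a fixed time $k$ from values $M_k\le M_k'$, and drive them by the same relative ranks. They stay ordered, so $h(M_n')-h(M_n)$ is a non-negative martingale and is bounded in probability. In case (iii), $\gs_\nu\to\infty$. Hence the finitely many conditional laws of $\xi_n$ given $\cF_k$ all have the same limit, namely $N(0,1)$. This holds for every $k$, which is the mixing property.
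\end{proof}

We also obtain the exact range of validity of the normalization in \cite[Theorem 1.2]{J}. It is shown in \cite[Section 5]{J} that absolute convergence of the following series is sufficient.

\begin{corollary}
Let $0<\ga\le1$. Then $M_n/n^\ga$ has a non-degenerate limit in distribution if and only if $\sum_{k\ge1}\bigl(1/r(k)-1/(\ga k)\bigr)$ converges. In that case the convergence holds a.s.\ and with all moments.
\end{corollary}

\begin{proof}
The series converges if and only if $e^{-\ga t}g(t)$, or equivalently $\mu_n/n^\ga$, has a positive finite limit. If so, then $\rho\sim\ga g$ by convexity, and Theorem \ref{T2}(i) applies.

Conversely, suppose that there is a non-degenerate limit, so that \eqref{Ck} holds. If $\kappa=0$, then $g(t)\ge\int_{t-K\gs(t)}^t\rho\sim K\gs(t)\rho(t)$ for every $K$. Then $\beta(\nu)=o(\mu_n)$ and $M_n/\mu_n\to1$ in probability, which is impossible. So case (i) holds, and $\mu_n/n^\ga$ has a positive finite limit by the convergence of types.
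\end{proof}

\section{Rates of convergence}\label{Srates}

We first find the error in Lemma \ref{Las}, for every large sequence. This is a central limit theorem for a martingale tail, in the spirit of Heyde \cite{Heyde}; here it can be read off from an exact formula.

\begin{theorem}\label{Tfluct}
Let $r(m)$ be large, and let $s_n^2:=\sum_{k\ge M_n}r(k)^{-2}-\sum_{j>n}j^{-2}$. Then
\[
\bigl(h(M_n)-H_n+Z\bigr)/s_n\dto N(0,1).
\]
\end{theorem}

\begin{proof}
Let $\Omega(s):=(1+s)e^{-s}$, and let $u$ be real. The martingale
\[
\frac{q_{M_n}(iu)}{p_n(iu)}=e^{iu(h(M_n)-H_n)}\,
\frac{\prod_{k<M_n}\Omega(iu/r(k))}{\prod_{j\le n}\Omega(iu/j)}
\]
is bounded, so it is the conditional expectation of its limit. This gives
\begin{equation}\label{cf}
\E\bigl(e^{-iu(h(M_n)-H_n+Z)}\mid\cF_n\bigr)
=\frac{\prod_{j>n}\Omega(iu/j)}{\prod_{k\ge M_n}\Omega(iu/r(k))}.
\end{equation}
Put $R:=r(M_n)\le n$ and $S:=\sum_{k\ge M_n}r(k)^{-2}$. By \eqref{rr}, $S\ge\sum_{i\ge0}(R+i)^{-2}\ge1/R$. The logarithm of \eqref{cf} is therefore $-u^2s_n^2/2+O(|u|^3S/R)$.

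By \eqref{xm} and Lemma \ref{Las}, $H_R-H_n\to-Z-y_\infty\in[-\infty,0)$ a.s. So $\limsup R/n<1$ a.s. Since $s_n^2\ge S-1/n\ge(1-R/n)S$, it follows that a.s.\ $S/(Rs_n^3)=O(R^{-1/2})\to0$. Replace $u$ by $u/s_n$ in \eqref{cf} and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Here $h(y)=\ga^{-1}\log y+\text{const}+O(1/y)$ for $y\ge1$. Hence there is $c_1>0$ such that $W=c_1e^{-\ga Z}$ and
\begin{equation}\label{hlog}
H_n-h(y)=\ga^{-1}\log(c_1n^\ga/y)+O(1/y+1/n).
\end{equation}
In particular, $\nu\asymp n^\ga$. Taking $\theta=\ga\gs_\infty$ in Theorem \ref{TTV} gives $\varepsilon_n\le C/\nu$. Together with \eqref{Alow}, this shows that $A_n\asymp n^{-\ga}$, which gives the lower bound.

There are infinitely many repeats, so $f_\nu'$ is uniformly bounded, by Fourier inversion. The variable $Z-Z_\nu$ is centred and independent of $Z_\nu$, with variance $O(1/\nu)$. By Taylor's formula, $\dk(Z_\nu,Z)=O(1/\nu)$. So Theorem \ref{T1} yields, uniformly in $y$,
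\[
\P(M_n\le y)=\P(Z\ge H_n-h(y))+O(n^{-\ga}).
\]
The density of $Z$ is bounded. It is also at most $Ce^{-\ga x}$, since this holds for the first summand, and the sum $Z'$ of the others has $\E e^{\ga Z'}<\infty$. For $y\ge1$, removing the error term in \eqref{hlog} thus changes the probability by $O(y^{-1}\cdot yn^{-\ga}+n^{-1})$. Hence
\[
\P(M_n\le y)=\P(Wn^\ga\le y)+O(n^{-\ga}),\qquad y\ge1.
\]
For $y<1$, both probabilities are $O(n^{-\ga})$ by the case $y=1$. This proves the upper bound.

Finally, a.s.\ $s_n^2\sim1/(\ga^2M_n)$, and by \eqref{hlog},
\[
h(M_n)-H_n+Z=\ga^{-1}\log\bigl(M_n/(Wn^\ga)\bigr)+O(1/M_n).
\]
The normal limit now follows from Theorem \ref{Tfluct}.

\smallskip
(ii) Write $\gs:=\gs_\nu$. We first show that $\varepsilon_n\le CL_n$, with $\theta=1$. If $\gs_m^2\ge\gs^2/2$, then $\gs^3L_n\ge\gs_m^2/r(m)$, so $1/(\gs r(m))\le2L_n$. Otherwise $\gs^2/2\le\gs^2-\gs_m^2\le(h(\nu)-h(m))/r(m)$, and the corresponding term in $\varepsilon_n$ is at most
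\[
\frac{e^{-\gs r(m)/2}}{\gs r(m)}\le C\gs^{-3}\le CL_n.
\]
Thus $A_n\le CL_n$. The upper bound follows from Theorem \ref{T1} and the Berry--Esseen theorem for $X:=Z_\nu/\gs$.

For the lower bound, put $b_k:=1/(\gs r(k))$ for $k\in J_\nu$. Then
\[
\E\sin(uX)=\prod_k(1+u^2b_k^2)^{-1/2}\,\sin\sum_k\bigl(\arctan(ub_k)-ub_k\bigr).
\]
Since $\max b_k\to0$, the quotient $\E\sin(uX)/L_n$ tends to $-u^3e^{-u^2/2}/3$, and it is bounded by $|u|^3/3$. Multiply by $u$ and integrate against the standard normal density. This shows that $\E(Xe^{-X^2/2})/L_n$ has a negative limit. The function $xe^{-x^2/2}$ is odd and has bounded variation, so $\dk(X,N(0,1))\ge cL_n$.

By Theorem \ref{T1}, the distance in (ii) is therefore at least $cL_n-CA_n$. It is also at least $A_n/2$. These two bounds together show that it is at least $cL_n$, with a smaller $c$.
\end{proof}

\section{Examples}\label{Sex}

\begin{example}
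For `hiring above the median', $W$ has the Rayleigh distribution \cite{HP,J}. Theorem \ref{T3}(i) gives
\[
\sup_{x\ge0}\bigl|\P(M_n>x\sqrt n)-e^{-x^2/4}\bigr|\asymp n^{-1/2},
\]
and it shows that the a.s.\ convergence of $M_n/\sqrt n$ has an error of order $n^{-1/4}$ in probability.
\end{example}

\begin{example}\label{EKPS}
For the $\ga$-percentile rule with irrational $\ga$, it is conjectured in \cite[Section 4]{KPS} that $\lceil\ga M_n\rceil-\ga M_n$ is asymptotically uniform on $(0,1)$. By Theorem \ref{T2}(i), $M_n$ is close in total variation to $\floor{\mu_n\Lambda}$, where $\Lambda$ has a density. Translation is continuous in $L^1$, so $\dtv(M_n,M_n+1)\to0$. Hence $\E e^{2\pi ixM_n}\to0$ for every non-integer $x$. Taking $x=k\ga$ for integers $k\ne0$ proves the conjecture. Taking $x=k/q$ shows that, for any $\ga\in(0,1]$, $M_n$ is asymptotically uniform modulo every $q$.
\end{example}

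\begin{example}
If $r(m)=\lceil m^\delta\rceil$ for $m\ge1$, with $\frac12<\delta<1$, then case (ii) of Theorem \ref{T2} holds.

If instead $r(m)\asymp m$ but $r(m)/m$ does not converge, then $\beta(m)\asymp m$. In this case \eqref{slow} fails, since otherwise iteration would give $r(m)=o(m)$. So no affine normalization of $M_n$ has a non-degenerate limit, although Theorem \ref{T1} still applies.
\end{example}

\begin{example}
Suppose only that $r(m)\asymp m^\delta$, with $0\le\delta\le\frac12$. Then $\nu\asymp(\log n)^{1/(1-\delta)}$, and the exact rate in Theorem \ref{T3}(ii) is
\[
L_n\asymp
\begin{cases}
\nu^{-1/2},&0\le\delta<1/3,\\
\nu^{-1/2}\log\nu,&\delta=1/3,\\
\nu^{3\delta-3/2},&1/3<\delta<1/2,\\
(\log\nu)^{-3/2},&\delta=1/2.
\end{cases}
\]
The counterexample in \cite[Example 8.9]{J} has $\delta=1/3$. There $M_n$ has no limit law, but $h(M_n)$ is asymptotically normal, with an error of exact order $(\log n)^{-3/4}\log\log n$.
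\end{example}

\begin{remark}
The constant in \eqref{t1} depends on the strategy, and we have not tried to quantify this dependence. For the total variation distance we prove only the upper bound in Theorem \ref{TTV}; its exact order for a general strategy remains open.
\end{remark}

\end{document}
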